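\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}
\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\Cg}{{\cal C}_g}

\newcommand{\statementAS}[1]{For every graph $H$, the following hold on $H$-free inputs.
\begin{enumerate}
\item[(i)] {\sc #1 Colouring} has a polynomial-time algorithm when $H\ssi P_4$. It is
\NP-complete for all other $H$, except possibly $2P_2$.
\item[(ii)] For each $k\geq 3$, {\sc #1 $k$-Colouring} has a polynomial-time algorithm when
$H$ is a linear forest. It is \NP-complete for all other $H$.
\end{enumerate}}
\newcommand{\statementI}{For every graph $H$, the following hold on $H$-free inputs.
\begin{enumerate}
\item[(i)] {\sc Injective Colouring} has a polynomial-time algorithm when $H$ is a proper
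induced subgraph of $2P_1+P_4$. It is \NP-complete when $H\not\ssi 2P_1+P_4$.
\item[(ii)] For each $k\geq 4$, {\sc Injective $k$-Colouring} has a polynomial-time algorithm
when $H$ is a linear forest. It is \NP-complete for all other $H$.
\end{enumerate}}

\title{Acyclic, Star and Injective Colouring:\\ A Short Proof of the Classifications for $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper colouring is acyclic, star or injective if it has no two-coloured cycle, four-vertex
path or three-vertex path, respectively. Bok, Jedli\v{c}kov\'a, Martin, Ochem, Paulusma and
Smith classified the complexity of the three resulting decision problems on $H$-free graphs.
Their classifications cover every $H$ when the number of colours is fixed, and all but one $H$
per problem when it is not. We give a shorter proof of all of them that relies only on textbook
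results. Graphs of large girth are not needed, as one reduction per problem deals with the claw
and with all cycles of length at least four. One construction from {\sc Clique} settles acyclic
and star colouring of co-bipartite graphs. One observation on twins replaces four separate
algorithms for injective colouring.
\end{abstract}

\section{Introduction}\label{s-intro}

We revisit three colouring problems on \emph{$H$-free} graphs, that is, graphs with no induced
copy of a fixed graph~$H$. We write $F\ssi G$ if $F$ is an induced subgraph of $G$, and $P_n$ and
$C_n$ for the path and cycle on $n$ vertices. The sign $+$ denotes disjoint union, and $sG$
consists of $s$ disjoint copies of $G$. The \emph{claw} is $K_{1,3}$, and a \emph{linear forest}
is a graph whose components are paths. The model for results in this area is the theorem of
Kr\'al' et al.~\cite{KKTW01}: on $H$-free graphs, {\sc Colouring} is polynomial if $H\ssi P_4$ or
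$H\ssi P_1+P_3$, and \NP-complete in all other cases.

All our colourings are proper, and a \emph{$k$-colouring} uses at most $k$ colours. A subgraph,
induced or not, is \emph{bichromatic} if it receives only two colours. A vertex set is
\emph{rainbow} if no colour is repeated on it. A colouring is \emph{acyclic} if no cycle is
bichromatic, \emph{star} if no $P_4$ is bichromatic, and \emph{injective} if no $P_3$ is
bichromatic. Thus injective implies star, and star implies acyclic. A colouring is injective
exactly when every closed neighbourhood $N[v]$ is rainbow.

\begin{center}
\fbox{\begin{minipage}{.93\textwidth}
{\sc Acyclic (Star, Injective) Colouring}\\[2pt]
\emph{Instance:} a graph $G$ and a positive integer $k$.\\
\emph{Question:} is there an acyclic (star, injective) $k$-colouring of $G$?
\end{minipage}}
\end{center}

\noindent
The names {\sc Acyclic $k$-Colouring}, and so on, refer to the versions with constant $k$. All
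these problems lie in \NP. Bok et al.~\cite{BJMOPS} classified them on $H$-free graphs, and we ask:

\medskip\noindent
\emph{How little is needed to prove these classifications from first principles?}

\paragraph*{Known Results}
To our knowledge the proof in~\cite{BJMOPS} is the only one so far. Besides its own constructions
and algorithms, it draws on the following results.

For acyclic colouring, it uses hardness for bipartite graphs (Coleman and Cai~\cite{CC86}),
graphs of large girth and chromatic number (Erd\H{o}s~\cite{Er59}), and hardness of finding a
connected perfect matching (Alon et al.~\cite{ACG20}). For star colouring, it uses hardness for
bipartite graphs (Albertson et al.~\cite{ACKKR04}) and for co-bipartite graphs (Shalu and
Antony~\cite{SA20}). For both, it extends line graph gadgets from $k=3$ to all $k\geq3$; these
are due to Alon and Zaks~\cite{AZ02} and Lei et al.~\cite{LSS18}, respectively. For injective
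colouring, it uses hardness for line graphs (Mahdian~\cite{Ma02}) and for split graphs (Bodlaender
et al.~\cite{BKTL04}), and a hardness result on list colouring (Jansen~\cite{Ja96}).

On the algorithmic side, it uses the work of Lyons~\cite{Ly11} on $P_4$-free graphs and a
treewidth bound of Atminas et al.~\cite{ALR12}. The latter is closely related to an older theorem
of Galvin, Rival and Sands~\cite{GRS82}.

\paragraph*{Our Results and Methodology}
We reprove the three main theorems of~\cite{BJMOPS} in full.

\begin{theorem}\label{t-acyclic}\statementAS{Acyclic}\end{theorem}
\begin{theorem}\label{t-star}\statementAS{Star}\end{theorem}
\begin{theorem}\label{t-injective}\statementI\end{theorem}

Let $\Cg$ be the class of claw-free graphs with no induced cycle of length between $4$ and $g$.
A graph that is not a linear forest has an induced triangle, longer cycle or claw. Hence:
\begin{itemize}
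\item[($*$)] If $H$ is not a linear forest, then either all bipartite graphs are $H$-free, or all
graphs in $\Cg$ are $H$-free for some $g\geq4$.
\end{itemize}
Bok et al.\ treat cycles through separate constructions of large girth for acyclic and star
colouring. By ($*$) these can be dropped, because the claw-free reductions, which are needed
anyway, are easily kept inside $\Cg$. For these reductions we reuse their star gadget and half of
their acyclic gadget. The other main saving is in Theorem~\ref{t-injective}(i), where we show that
all colour classes of size~$3$ are the same up to twins, after which a matching finishes the job.
Table~\ref{t-table} compares the two proofs. Borrowed arguments are credited where they occur.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
case & in~\cite{BJMOPS} & here\\ \hline
acyclic, star: triangle & large girth; \cite{CC86,ACKKR04} & Lemma~\ref{l-bip}\\
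acyclic: claw, longer cycles & two reductions; \cite{CC86,Er59} & Lemma~\ref{l-ladder}\\
star: claw, longer cycles & three reductions & Lemma~\ref{l-starlink}\\
acyclic, star: $3P_1$ & one reduction; \cite{ACG20,SA20} & Lemma~\ref{l-cobip}\\
injective: claw, longer cycles & \cite{Ma02} & Lemma~\ref{l-rows}\\
injective: polynomial cases of (i) & four algorithms and a matching lemma & Lemma~\ref{l-twins}\\
injective: $2P_2$, $5P_1$ & two reductions; \cite{BKTL04,Ja96} & Lemma~\ref{l-split}\\ \hline
\end{tabular}
\caption{Where the two proofs differ. Citations in the middle column are used there as black boxes.}
\label{t-table}
\end{table}

We assume none of the results listed under Known Results. We use only the following facts.
\begin{itemize}
\item These problems are \NP-complete: {\sc Clique}~\cite{Ka72}; {\sc $k$-Colouring}~\cite{GJS76}
and {\sc $k$-Edge Colouring}~\cite{Ho81,LG83} for each $k\geq3$; and {\sc Vertex Cover} for
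maximum degree at most~$3$~\cite{GJS76}.
\item Subdividing an edge twice raises the vertex cover number by exactly one~\cite{Po74}.
\item If the $4$-subsets of a sufficiently large set are given boundedly many labels, then all
$4$-subsets of some subset of prescribed size have the same label (Ramsey~\cite{Ra30}).
\item A fixed monadic second-order property can be tested in polynomial time, given a tree
decomposition of bounded width (Courcelle~\cite{Co90}).
\item A maximum matching can be found in polynomial time~\cite{Ed65}.
\item A $P_4$-free graph with at least two vertices is the disjoint union or the join of two
smaller graphs~\cite{Se74}.
\end{itemize}

\section{A General Polynomial Result}\label{s-gen}

We start with an observation that is used three times.
\begin{itemize}
\item[($**$)] If all edges between two disjoint vertex sets are present, then an acyclic colouring
uses disjoint sets of colours on them and makes at least one of them rainbow.
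\end{itemize}
Indeed, a repeated colour on each side would give a bichromatic $C_4$.

The next lemma and its proof are due to Galvin, Rival and Sands~\cite{GRS82}. The way we apply it
follows~\cite{BJMOPS}.

\begin{lemma}\label{l-grs}
For all $k,t\geq1$ there is an $N$ such that every $P_t$-free graph with a path on $N$ vertices
has $K_{k,k}$ as a subgraph.
\end{lemma}

\begin{proof}
Let $v_1\cdots v_N$ be a path. For $i<j$, let $P_{ij}$ be a shortest path from $v_i$ to $v_j$ along
which the indices increase. It is induced, so it has fewer than $t$ vertices. Label each quadruple
$h<i<j<\ell$ by a pair $(a,b)$ such that the $a$th vertex of $P_{hi}$ is adjacent to the $b$th
vertex of $P_{j\ell}$, or by $0$ if there is no such pair. Let $r=4k+t$. For large $N$, Ramsey's
theorem gives $i_0<\dots<i_r$ whose quadruples all have the same label. Put $Q_s=P_{i_{s-1}i_s}$.

If the label is $(a,b)$, then the $a$th vertices of $Q_1,Q_3,\dots,Q_{2k-1}$ and the $b$th vertices
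of $Q_{2k+1},Q_{2k+3},\dots,Q_{4k-1}$ give a $K_{k,k}$. If it is $0$, then no edge joins $Q_s$ to
$Q_{s'}$ for $s'\geq s+2$. Take an induced path from $v_{i_0}$ to $v_{i_r}$ on vertices of
$Q_1\cup\dots\cup Q_r$. Along it, the least $s$ for which $Q_s$ contains the current vertex goes
from $1$ to $r$ in steps of at most one. So it has at least $r>t$ vertices, a contradiction.
\end{proof}

\begin{corollary}\label{c-linear}
For every $k$ and every linear forest $H$, {\sc Acyclic}, {\sc Star} and {\sc Injective
$k$-Colouring} have polynomial-time algorithms on $H$-free graphs.
\end{corollary}

\begin{proof}
The input is $P_t$-free for $t=2|V(H)|$, and we may assume it is connected. Compute a depth-first
search tree. If the tree has a path on $N$ vertices, then the input contains $K_{k,k}$, and by
($**$) all three answers are no. Otherwise the paths from the root are the bags of a tree
decomposition of width less than $N$. The existence of each kind of $k$-colouring is a monadic
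second-order property, so Courcelle's theorem applies.
\end{proof}

\section{Acyclic Colouring}\label{s-acyclic}

This section proves Theorem~\ref{t-acyclic}. Three of its four lemmas also cover star colouring.
The first uses a construction of Coleman and Mor\'e~\cite{CM84} and Coleman and Cai~\cite{CC86}.

\begin{lemma}\label{l-bip}
For each $k\geq3$, {\sc Acyclic} and {\sc Star $k$-Colouring} are \NP-complete on bipartite graphs.
\end{lemma}

\begin{proof}
Given an instance $F$ of {\sc $k$-Colouring}, replace each edge $uv$ by $k$ new common neighbours
of $u$ and $v$. In an acyclic $k$-colouring of the resulting bipartite graph, ($**$) makes $\{u,v\}$
rainbow, so we obtain a $k$-colouring of $F$. Conversely, extend a $k$-colouring of $F$ by giving
each new vertex a colour not on its two neighbours. Every $P_4$ contains a new vertex together
with both its neighbours, so this is a star colouring.
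\end{proof}

The \emph{line graph} $L(X)$ of a multigraph $X$ has the edges of $X$ as vertices, two being
adjacent if they share an end. It is claw-free. Two parallel edges do not count as a cycle of $X$.
An induced cycle of length at least $4$ in $L(X)$ comes from a cycle of the same length in $X$.
So $L(X)\in\Cg$ whenever all cycles of $X$ are longer than $g$. Colourings of $L(X)$ are edge
colourings of $X$, and such a colouring is acyclic exactly when $X$ has no bichromatic cycle.

A \emph{link} is a multigraph with two distinguished pendant edges, its \emph{end edges}. A
\emph{chain} is a sequence of links in which the second end edge of each is identified with the
first end edge of the next, so that this edge becomes a bridge between them. To \emph{substitute}
a chain for an edge $uv$, delete $uv$ and identify the two outer leaves of the chain with $u$ and $v$.

The link in the next proof is the first half of a gadget from~\cite{BJMOPS}, which builds
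on~\cite{AZ02}. The stretching at the end is a standard device for ordinary colouring; see, for
example,~\cite{LP14}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt},bundle/.style={line width=2.6pt},font=\small]
\foreach \i in {0,1,2}{
  \node[v,label=above:$x_\i$] (x\i) at (1.2*\i,1) {};
  \node[v,label=below:$y_\i$] (y\i) at (1.2*\i,0) {};
  \draw[bundle] (x\i)--(y\i);}
\node[v] (l) at (-1.2,1) {}; \node[v] (r) at (3.6,0) {};
\draw (l)--node[below]{2}(x0)--node[below]{1}(x1)--node[below]{2}(x2);
\draw (y0)--node[above]{2}(y1)--node[above]{1}(y2)--node[above]{2}(r);
\begin{scope}[xshift=5.2cm]
\foreach \i in {0,...,7}{\node[v] (w\i) at (\i,0) {};}
\node[v] (p) at (3,1) {}; \node[v] (q) at (4,1) {};
\draw (w0)--node[below]{$a$}(w1)--node[below]{$b$}(w2);
\draw[bundle] (w2)--node[below]{$M$}(w3);
\draw (w3)--node[below]{$m$}(w4);
\draw[bundle] (w4)--node[below]{$M'$}(w5);
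\draw (w5)--node[below]{$b'$}(w6)--node[below]{$a'$}(w7);
\draw (w3)--node[left]{$p$}(p); \draw (w4)--node[right]{$p'$}(q);
\end{scope}
\end{tikzpicture}
\caption{The links for Lemma~\ref{l-ladder} (left) and Lemma~\ref{l-starlink} (right). A thick line
stands for $k-2$ parallel edges.}\label{f-links}
\end{figure}

\begin{lemma}\label{l-ladder}
For all $k\geq3$ and $g\geq4$, {\sc Acyclic $k$-Colouring} is \NP-complete on $\Cg$.
\end{lemma}

\begin{proof}
Our link is the ladder in Figure~\ref{f-links}. It has four \emph{rails} $x_0x_1$, $x_1x_2$,
$y_0y_1$, $y_1y_2$, a set $R_i$ of $k-2$ parallel edges between $x_i$ and $y_i$ for $i=0,1,2$, and
end edges at $x_0$ and $y_2$.

Consider an acyclic $k$-edge colouring of the link. We may assume that $x_0x_1$ has colour~$1$,
$x_1x_2$ has colour~$2$, and $R_1$ has colours $3,\dots,k$. Suppose that $y_0y_1$ has colour~$1$, so
that $y_1y_2$ has colour~$2$. An edge of $R_0$ or $R_2$ with a colour from $R_1$ would close a
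bichromatic $4$-cycle. So $R_0$ uses only colour~$2$ and $R_2$ uses only colour~$1$. But then
$x_0x_1x_2y_2y_1y_0$ is a bichromatic cycle. Hence $y_0y_1$ has colour~$2$ and $y_1y_2$ has
colour~$1$. Now every $R_i$ has colours $3,\dots,k$, and both end edges have colour~$2$.

This last colouring is indeed acyclic. For $j\geq3$, colours $1,j$ form a path, and so do colours
$2,j$. Colours $1,2$ form two disjoint paths, each containing one end edge. Permuting colours, we
obtain the following.

\medskip\noindent
\emph{Every acyclic $k$-edge colouring of the link colours the end edges alike. For all colours
$i\neq j$, there is one in which the end edges have colour $i$ and lie on no common path with
colours $i,j$.}

\medskip
Given an instance $F$ of {\sc $k$-Edge Colouring}, substitute a chain of $k-1$ links for every
edge, and call the result $X$. In an acyclic $k$-edge colouring of $X$, the end edges in a chain
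share one colour, and these colours form a $k$-edge colouring of $F$. Conversely, suppose $F$ is
$k$-edge coloured. In the chain for an edge of colour $i$, use one link for each $j\neq i$ and
colour it as above. No bichromatic path runs through a whole chain. Every cycle of $X$ lies inside
a link or runs through a whole chain, so the colouring is acyclic.

Finally, stretch each rail into a path of length $2g+1$ whose even-numbered edges have
multiplicity $k-1$. In any $k$-edge colouring, the odd-numbered edges of this path have a common
colour $i$, and for each $j\neq i$ the path can be traversed in colours $i,j$. So it acts exactly
as a single edge of colour $i$, and acyclic $k$-edge colourability is unaffected. Every cycle of
$X$ contains a rail, so the line graph of the stretched multigraph is in $\Cg$.
\end{proof}

We now let $k$ vary. A graph is \emph{co-bipartite} if two cliques cover its vertices; such a graph
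is $3P_1$-free. Statement~($\dagger$) below is the usual encoding of a clique as a
biclique~\cite{Jo87}. Alon et al.~\cite{ACG20} also have a reduction that extracts a biclique from a
connected matching, which is the structure behind the acyclic case.

\begin{lemma}\label{l-cobip}
{\sc Acyclic} and {\sc Star Colouring} are \NP-complete on co-bipartite graphs.
\end{lemma}

\begin{proof}
Let $(F,q)$ be an instance of {\sc Clique} with $3\leq q\leq|V(F)|$ and $N=|E(F)|\geq1$, and let
$s=\binom q2$. Add components $P_2$ to $F$ until it has $s+qN$ edges. This preserves the answer,
and all degrees are at most $N$. Write $F=(V,E)$ for the new graph. Let $W$ consist of $N$ copies
of each vertex of $V$, and let $t=(|V|-q)N$. Make each $e\in E$ adjacent to all copies of its two ends.
\begin{itemize}
\item[($\dagger$)] $F$ has a clique of size $q$ if and only if there are $S\subseteq E$ and
$T\subseteq W$ with $|S|=s$, $|T|=t$ and no edge between $S$ and $T$.
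\end{itemize}
Given a clique $Q$, let $S$ be the edges inside $Q$ and $T$ the copies of the vertices outside $Q$.
Conversely, $T$ contains copies of at least $|V|-q$ vertices. So the $\binom q2$ edges of $S$ span at
most $q$ vertices, and these form a clique.

Add a set $A'$ of $t$ vertices and a set $B'$ of $s$ vertices, and turn $A=E\cup A'$ and $B=W\cup B'$
into cliques. Call this graph $G$. Both cliques have size $n=s+|V|N$. A colour class is a single
vertex or a non-adjacent \emph{pair} $(a,b)\in A\times B$. A bichromatic $P_4$ or cycle needs two pairs
$(a,b)$ and $(a',b')$. These contain a $P_4$ exactly when at least one of $ab'$, $a'b$ is an edge, and
a cycle exactly when both are, in which case we say that they \emph{clash}.

\emph{Star colouring.} The graph $G$ has a star $(2n-s-t)$-colouring exactly when $A$ and $B$ have
subsets of size $s+t$ with no edge between them. As $A'$ has no neighbour in $B$ and $B'$ has none
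in $A$, this is the condition in ($\dagger$).

\emph{Acyclic colouring.} Add all edges between $A'$ and $B'$. We claim that the new graph has an
acyclic $n$-colouring exactly when $F$ has a clique of size $q$. In an $n$-colouring every class is
a pair. So $B'$ is paired with a set $S\subseteq E$, and $A'$ with a set $T\subseteq W$. An edge between
$S$ and $T$ would cause a clash, so if the colouring is acyclic, ($\dagger$) gives a clique.

Conversely, let $Q=\{v_1,\dots,v_q\}$ be a clique, with indices modulo $q$, and define $S$ and $T$ from
it as above. Pair $S$ with $B'$ and $A'$ with $T$. There remain $qN$ elements of $E$, each with at
most one end in $Q$, and the $qN$ copies of the vertices of $Q$. Pair each remaining edge that ends
in $v_i$ with a copy of $v_{i+1}$, which is possible as degrees are at most $N$. Pair the rest
arbitrarily. All these pairs are non-adjacent.

A pair meeting $A'$ could only clash with a pair meeting $B'$, and vice versa, but there is no edge
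between $S$ and $T$. If two other pairs clash, then their elements of $E$ have ends $v_i$ and $v_j$
with $i\equiv j+1$ and $j\equiv i+1\pmod q$. This contradicts $q\geq3$.
\end{proof}

The last lemma, with its proof, is due to Lyons~\cite{Ly11}.

\begin{lemma}\label{l-p4}
{\sc Acyclic} and {\sc Star Colouring} have polynomial-time algorithms on $P_4$-free graphs.
\end{lemma}

\begin{proof}
Let $f(G)$ be the least number of colours in an acyclic (or star) colouring of $G$. For a disjoint
union of $G_1$ and $G_2$ it is $\max\{f(G_1),f(G_2)\}$. For their join it is
$\min\{f(G_1)+|V(G_2)|,\,f(G_2)+|V(G_1)|\}$. The lower bound here is ($**$), and the upper bound holds
because a colour used only once lies on no bichromatic $P_4$ or cycle. Now recurse.
\end{proof}

\noindent{\bf Theorem~\ref{t-acyclic} (restated).} {\itshape\statementAS{Acyclic}}

\begin{proof}
Part (ii) follows from Corollary~\ref{c-linear} and from ($*$) with Lemmas~\ref{l-bip}
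and~\ref{l-ladder}. For (i), we may therefore assume that $H$ is a linear forest. If $3P_1\ssi H$,
apply Lemma~\ref{l-cobip}. Otherwise $H=2P_2$, which is excluded, or $H\ssi P_4$, and
Lemma~\ref{l-p4} applies.
\end{proof}

\section{Star Colouring}\label{s-star}

Theorem~\ref{t-star} needs just one more lemma. Its link is the one in~\cite{BJMOPS}, which extends
that of Lei et al.~\cite{LSS18}. We chain copies of it to avoid short cycles.

\begin{lemma}\label{l-starlink}
For all $k\geq3$ and $g\geq4$, {\sc Star $k$-Colouring} is \NP-complete on $\Cg$.
\end{lemma}

\begin{proof}
Our link is on the right of Figure~\ref{f-links}. It is a path $a,b,M,m,M',b',a'$, where $M$ and $M'$
each consist of $k-2$ parallel edges, with a pendant edge $p$ at the common end of $M$ and $m$ and a
pendant edge $p'$ at the common end of $m$ and $M'$. The end edges are $a$ and $a'$. Given an
instance $F$ of {\sc $k$-Edge Colouring}, substitute a chain of $g$ links for every edge, and call
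the result $X$. Every cycle of $X$ runs through a whole chain, so $L(X)\in\Cg$.

Let $c$ be a star $k$-colouring of $L(X)$, and consider one link. All $k$ colours occur on
$M\cup\{m,p\}$, and also on $M'\cup\{m,p'\}$. So $c(b)\in\{c(m),c(p)\}$. If $c(b)=c(m)$, take $f\in M$
and $f'\in M'\cup\{p'\}$ of the same colour; then $b,f,m,f'$ is a bichromatic $P_4$. Hence $c(b)=c(p)$.
Now $c(a)\neq c(f)$ for all $f\in M$, as otherwise $a,b,f,p$ is bichromatic. This leaves $c(a)=c(m)$,
and by symmetry $c(a')=c(m)$. So the end edges in a chain share one colour, and $F$ is $k$-edge
colourable.

Conversely, take a $k$-edge colouring of $F$, with colours modulo $k$. In every link of the chain
for an edge of colour $i$, give $a,m,a'$ colour $i$, give $b,p,p',b'$ colour $i+1$, and use the other
colours on $M$ and on $M'$. In a bichromatic $P_4$ of $L(X)$, each of the two middle vertices has two
neighbours with the colour of the other. We check which edges of $X$ can be middle vertices.

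None of $b,p,p',b'$ can, as their neighbourhoods are rainbow. For an edge of $M\cup M'$, the only
colour seen twice is $i+1$, on neighbours that we have just ruled out. This rules out $M\cup M'$, and
then $m$, which has no neighbours left. So the middle vertices are end edges meeting at a vertex of
$F$, say with colours $i$ and $j$. They can see only $i+1$ and $j+1$ twice, respectively. Thus
$j\equiv i+1$ and $i\equiv j+1\pmod k$, contradicting $k\geq3$.
\end{proof}

\noindent{\bf Theorem~\ref{t-star} (restated).} {\itshape\statementAS{Star}}

\begin{proof}
Repeat the proof of Theorem~\ref{t-acyclic} with Lemma~\ref{l-starlink} in place of
Lemma~\ref{l-ladder}.
\end{proof}

\section{Injective Colouring}\label{s-injective}

We turn to Theorem~\ref{t-injective}, beginning with hardness for fixed $k$. The first lemma is a
result of Mahdian~\cite{Ma02}, for which we give a direct proof.

\begin{lemma}\label{l-rows}
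For all $k\geq4$ and $g\geq4$, {\sc Injective $k$-Colouring} is \NP-complete on $\Cg$.
\end{lemma}

\begin{proof}
Let $F$ be an instance of {\sc $k$-Colouring} without isolated vertices. For each vertex $v$, take a
\emph{row} of $g\deg(v)$ disjoint cliques of size $k-1$, and join consecutive cliques by a
\emph{short path} with one inner vertex. Assign the edges at $v$ to every $g$th clique of the row,
one edge to each. For each edge of $F$, join its two cliques by a \emph{long path} with two inner
vertices. As $k-1\geq3$, we can let all these paths have distinct ends.

In the resulting graph $G$, every neighbourhood is a union of two cliques, so $G$ is claw-free. An
induced cycle of length at least~$4$ must use a long path, and then it visits more than $g$ cliques
of a row before reaching the next long path. So $G\in\Cg$.

In an injective $k$-colouring of $G$, an inner vertex has the unique colour missing from any clique
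next to it. So all cliques in the row of $v$ miss the same colour $c(v)$. For an edge $uv$, the inner
vertices of its long path have colours $c(u)$ and $c(v)$. Hence $c$ is a $k$-colouring of $F$.

Conversely, let $c$ be a $k$-colouring of $F$. Give colour $c(v)$ to all inner vertices next to the
cliques of $v$. Colour these cliques in order with the other $k-1$ colours. In each clique, first
colour the end of the short path from the previous clique, if any, avoiding the colour of its other
end. Next colour the end of the long path for an edge $uv$, if any, avoiding $c(u)$. Then colour the
rest. Each of the first two steps forbids one of at least $k-2\geq2$ unused colours, so we never get
stuck. Every closed neighbourhood is now rainbow.
\end{proof}

The next reduction is taken from~\cite{BJMOPS}.

\begin{lemma}\label{l-injbip}
For each $k\geq4$, {\sc Injective $k$-Colouring} is \NP-complete on bipartite graphs.
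\end{lemma}

\begin{proof}
We reduce from the unrestricted problem, which is hard by Lemma~\ref{l-rows}. Replace each edge $uv$
by a new neighbour $u'$ of $u$, a new neighbour $v'$ of $v$, and $k-2$ new common neighbours of $u'$
and $v'$. The primed vertices form one side of a bipartition. A $k$-colouring $c$ of $u,v,u',v'$
extends so that the new vertices have rainbow closed neighbourhoods if and only if
$c(u')=c(v)\neq c(u)=c(v')$. Under this condition, each old vertex has the same colours on its closed
neighbourhood, with multiplicities, as in the original graph. So the two instances are equivalent.
\end{proof}

We now let $k$ vary. Call a vertex set \emph{scattered} if its members have pairwise disjoint closed
neighbourhoods. An injective colouring is then a partition into scattered sets. A \emph{triple} is a
scattered set of size~$3$, and $u,v$ are \emph{twins} if $N[u]=N[v]$. Handling the classes of size at
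most~$2$ by a matching is an idea from~\cite{BJMOPS}, whose algorithm for $4P_1$-free graphs also
exchanges equivalent vertices between classes of size~$3$.

\begin{lemma}\label{l-twins}
For $H\in\{P_1+P_4,\ 2P_1+P_3,\ 3P_1+P_2\}$, {\sc Injective Colouring} has a polynomial-time algorithm
on $H$-free graphs.
\end{lemma}

\begin{proof}
We may assume that the input $G$ is connected.

\medskip\noindent
\emph{Claim 1. Scattered sets have size at most $3$, and at most $2$ if $H=P_1+P_4$.}

\smallskip\noindent
Let $U$ be scattered with $|U|\geq2$, and let $x_0\cdots x_d$ be a shortest path between two distinct
members of $U$. It is induced and $d\geq3$. If a third member lay in $N[x_i]$, minimality would give
$i+1\geq d$ and $d-i+1\geq d$, so $d\leq2$. Hence $(|U|-2)P_1+P_4\ssi G$. As $H\ssi 2P_1+P_4$, the
claim follows.

\medskip\noindent
\emph{Claim 2. Two disjoint triples can be written as $\{u_1,u_2,u_3\}$ and $\{v_1,v_2,v_3\}$ with
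$u_i$ and $v_i$ twins for each $i$.}

\smallskip\noindent
By Claim~1, $H=2P_1+H'$ with $H'\in\{P_3,P_1+P_2\}$. Let $T$ be the set of vertices outside
$N[u_1]\cup N[u_2]\cup N[u_3]$, and let $G_i$ be the subgraph induced by $N[u_i]\cup T$. The two
vertices $u_j$ with $j\neq i$ have no neighbour in $G_i$, so $G_i$ is $H'$-free.

If $H'=P_3$, then $N[u_i]$ is a clique and a component of $G_i$, for every $i$. As $G$ is connected,
$T=\emptyset$. If $H'=P_1+P_2$, then $G_i$ is complete multipartite and has an edge. In both cases
$G_i$ has diameter at most~$2$, so it contains at most one of $v_1,v_2,v_3$. The graphs $G_i$ cover
$G$ and all contain $T$, so after renumbering, $v_i$ is adjacent to $u_i$ for each $i$.

By symmetry it suffices to show that $N[u_1]\subseteq N[v_1]$. If $H'=P_3$, this holds as $N[u_1]$ is a
clique. Otherwise, suppose $x\in N[u_1]\setminus N[v_1]$. It is adjacent to at most one of $v_2,v_3$,
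say not to $v_2$. Then $\{x,v_1,u_3,u_2,v_2\}$ induces $3P_1+P_2$, a contradiction. This proves Claim~2.

\medskip
Consider an optimal partition into scattered sets, and let $p$ be its number of triples. If $p\geq1$
and $\{u_1,u_2,u_3\}$ is one of them, then by Claim~2 the $p$ triples consist of $p$ vertices from the
twin class of each $u_i$. Permuting twins is an automorphism, so it does not matter which ones.

We therefore try $p=0$, and every triple $\{u_1,u_2,u_3\}$ with every $p\geq1$ for which the three twin
classes have size at least $p$. We form $p$ triples from these classes. By Claim~1, it remains to
partition the other vertices into as few scattered sets of size at most~$2$ as possible. This is done
by a maximum matching in the graph on those vertices whose edges are the scattered pairs of $G$. The
best of these polynomially many partitions is optimal.
\end{proof}

The last lemma combines a result of Bodlaender et al.~\cite{BKTL04} with one of Bok et
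al.~\cite{BJMOPS}. We observe that the graph built in~\cite{BJMOPS} proves both. We feed it with a
folklore reduction from {\sc Vertex Cover}.

\begin{lemma}\label{l-split}
{\sc Injective Colouring} is \NP-complete on $2P_2$-free graphs and on $5P_1$-free graphs.
\end{lemma}

\begin{proof}
Take an instance of {\sc Vertex Cover} of maximum degree at most~$3$ and subdivide every edge twice.
Computing the vertex cover number of the resulting triangle-free graph $X$ is \NP-hard. Let $F$ be the
complement of $L(X)$. Its independent sets are the sets of edges of $X$ through a common vertex, so
its chromatic number $\chi(F)$ is the vertex cover number of $X$. Moreover, $X$ has a $3$-edge
colouring: colour the edges at the original vertices first and the middle edges last. So $V(F)$ splits
into three cliques. We may delete any isolated vertices of $F$.

Given any partition of $V(F)$ into cliques $A_1,\dots,A_r$, define $G$ on $V(F)\cup E(F)$ as follows.
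Each of $E(F),A_1,\dots,A_r$ is a clique, and each $e\in E(F)$ is adjacent to its two ends. In $G$,
every $e\in E(F)$ is within distance~$2$ of all vertices. Two vertices of $V(F)$ are within
distance~$2$ exactly when they are adjacent in $F$. So an optimal injective colouring of $G$ has
$|E(F)|+\chi(F)$ colours.

If the $A_i$ are singletons, then $G$ consists of a clique and an independent set, so it is
$2P_2$-free. If $r=3$, then four cliques cover $G$, so it is $5P_1$-free.
\end{proof}

\noindent{\bf Theorem~\ref{t-injective} (restated).} {\itshape\statementI}

\begin{proof}
Part (ii) follows from Corollary~\ref{c-linear} and from ($*$) with Lemmas~\ref{l-rows}
and~\ref{l-injbip}. For (i), deleting one vertex of $2P_1+P_4$ gives one of the three graphs in
Lemma~\ref{l-twins}, so that lemma covers all proper induced subgraphs. For hardness, (ii) and
Lemma~\ref{l-split} leave only linear forests $H$ with no induced $2P_2$ or $5P_1$. Such an $H$ has at
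most one component with an edge, and that component has at most four vertices. Hence $H$ is an
induced subgraph of $3P_1+P_2$, $2P_1+P_3$ or $2P_1+P_4$, and so $H\ssi 2P_1+P_4$.
\end{proof}

\section{Conclusions}\label{s-con}

We have derived Theorems~\ref{t-acyclic}--\ref{t-injective} from textbook results alone. Bok et
al.~\cite{BJMOPS} also prove hardness of {\sc Acyclic $k$-Colouring} and {\sc Star $3$-Colouring} on
graphs of large girth. These results are of independent interest. The classifications do not need
them, and we have not reproved them.

Our proof does not settle the cases that they left open. In Lemma~\ref{l-twins}, the bound of~$3$ in
Claim~1 holds for all connected $(2P_1+P_4)$-free graphs, so the first question is only about how to
choose the triples.

\begin{open}[\cite{BJMOPS}]
Is {\sc Injective Colouring} polynomial on $(2P_1+P_4)$-free graphs?
\end{open}

\noindent
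For recent work on star colouring split graphs, which are $2P_2$-free, see~\cite{BCHLT26}.

\begin{open}[\cite{BJMOPS}]
Are {\sc Acyclic Colouring} and {\sc Star Colouring} polynomial on $2P_2$-free graphs?
\end{open}

\end{document}
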